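\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{qu*}{Question}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cc{\mathfrak{C}}
\newcommand\PSL{\operatorname{PSL}}
\renewcommand\Pr{\operatorname{\mathbb{P}}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{On the quantitative Neumann lemma: \\ Covering balls in amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical lemma of B.~H.~Neumann says that no group is a finite union of cosets of subgroups of infinite index. Gorokhovsky, Matte Bon and Tamuz studied the number $\cc(r)$ of such cosets needed to cover the ball of radius $r$ in a finitely generated group. They showed that $\cc(r)$ is linear for a class of amenable groups, and exponential for groups with property~(T).

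We show that amenability does not imply a linear bound, or indeed any fixed subexponential bound. More precisely, for every subexponential function $f$ we construct an amenable group in which $\cc(r) \ge r^{2-o(1)}$, and $\cc(r) > f(r)$ for infinitely many~$r$. We also construct an amenable group with $\cc(r) = r^{2+o(1)}$, and show that the upper growth exponent of $\cc(r)$ in an amenable group can take any value in $[2,\infty]$.
\end{abstract}

\maketitle

\section{Introduction}

In 1954, B.~H.~Neumann~\cite{N54} proved that if finitely many cosets cover a group, then one of the corresponding subgroups has finite index. Quantitative versions of this lemma usually concern the indices in a cover, or the size of the uncovered set; see Sambale~\cite{Sam} for recent results of both kinds. In a finitely generated group one can also ask how far from the identity the nearest uncovered element can be.

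Let $G$ be an infinite group with a finite symmetric generating set, and write $B(r)$ for the set of elements of word length at most~$r$. The \emph{coset covering function} $\cc(r)$ is the least number of cosets of subgroups of infinite index whose union contains $B(r)$. The subgroups are arbitrary, and may differ from one coset to the next. Gorokhovsky, Matte Bon and Tamuz~\cite{GMT} proved that $\cc(r)$ is always at least of order $\sqrt{r}$, and that it grows exponentially if $G$ has property~(T). They also proved that it is linear for a class of amenable groups that includes the virtually nilpotent and the polycyclic groups.

A linear upper bound holds whenever a subgroup of finite index maps onto $\Z$, as one sees by using the cosets of the kernel. In particular, it holds for all solvable groups. These results leave open whether amenability is by itself enough.

\begin{qu*}
Does every infinite, finitely generated, amenable group satisfy $\cc(r) = O(r)$?
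\end{qu*}

Our main theorem shows that the answer is no, and that it remains no if $r$ is replaced by any subexponential function. We know of no earlier amenable group for which $\cc(r)/r$ was shown to be unbounded.

\begin{theorem}\label{thm:main}
Let $f \colon \N \to \N$ satisfy $\log f(r) = o(r)$. There exist an infinite amenable group $G$, and a finite generating set of $G$, such that
\[
 \cc(r) \ge r^{2-o(1)}
\]
as $r \to \infty$, and $\cc(r) > f(r)$ for infinitely many~$r$.
\end{theorem}

If $G$ acts transitively on an infinite set containing a point $y$, then $B(r)$ is covered by $|B(r)y|$ cosets of the stabilizer of~$y$. We therefore obtain the following consequence.

\begin{corollary}\label{cor:schreier}
Let $f \colon \N \to \N$ satisfy $\log f(r) = o(r)$. There exist an infinite, finitely generated, amenable group $G$, and radii $r_1 < r_2 < \cdots$, such that $|B(r_i)y| > f(r_i)$ for every $i$ and every point $y$ of every infinite transitive $G$-set.
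\end{corollary}

The growth of orbits only controls covers by cosets of one subgroup. To prove Theorem~\ref{thm:main} we have to avoid cosets of many unrelated subgroups at once. Our method for doing so loses very little, and for suitable parameters it determines the growth exponents of $\cc(r)$ exactly. (These do not depend on the generating set.)

\begin{theorem}\label{thm:exponents}
For every $\beta \in [2,\infty]$ there exists an infinite, finitely generated, amenable group such that
\[
 \liminf_{r \to \infty} \frac{\log \cc(r)}{\log r} = 2 \qquad \text{and} \qquad \limsup_{r \to \infty} \frac{\log \cc(r)}{\log r} = \beta.
\]
In particular, there is an amenable group with $\cc(r) = r^{2+o(1)}$.
\end{theorem}

We do not know whether an amenable group can satisfy $\log \cc(r) / \log r \to \infty$. We will see (Theorem~\ref{thm:recurrent}) that such a group could have no infinite recurrent Schreier graph. Our results do not improve the lower bound of~\cite{GMT} for general groups.

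The groups that we use are variants of those of P.~M.~Neumann~\cite{N86} and Segal~\cite{Seg}, and their amenability follows from a criterion of Juschenko, Nekrashevych and de la Salle~\cite{JNS}. The new ingredient is a sieve for arbitrary cosets in these groups. It uses a technique from the work of Hough~\cite{H} and of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST} on covering systems: a random point is revealed one coordinate at a time, and the law of each coordinate is adapted to the sets that must be avoided at that stage.

We define the groups in Section~\ref{sec:groups}, and run the sieve in Section~\ref{sec:general}, where our main technical result, Theorem~\ref{thm:general}, is proved. Amenability is checked in Section~\ref{sec:amenable}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:covers} contains the matching constructions of covers, and the proof of Theorem~\ref{thm:exponents}.

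\section{The Groups}\label{sec:groups}

Groups act on the left, and cosets are left cosets. Note that a right translate of a coset is again a coset, of a conjugate subgroup. The \emph{index} of a coset is that of its subgroup. In this section and the next, all implicit constants are absolute.

\subsection{An outline of the argument}

Our group will be a wreath product $G = K^X \rtimes A$, where $A$ is a finite simple group acting on a set $X$ of size $m$, and $K$ is a group of the same kind as~$G$. Given $n$ cosets of infinite index, we build a short element outside them by choosing first its image in $A$, and then its $m$ coordinates in~$K$.

Each coset will be given a \emph{deadline}: a coordinate at which it can be escaped by avoiding a single coset of infinite index in~$K$. Using random choices of total length $O(\log n)$, we will ensure that only $O(n/m)$ of the cosets still need attention at their deadlines. If $n_x$ of these have deadline $x$, and if $n_x$ cosets in $K$ can be avoided at cost about $\sqrt{n_x}$, then the total cost is about
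\[
 \sum_{x \in X} \sqrt{n_x} \, \le \, \Big( m \sum_{x \in X} n_x \Big)^{1/2} = \, O\big( \sqrt{n} \big).
\]
This explains the exponent~$2$. If $m$ is much larger than $n$, then no coset reaches its deadline, and the cost is logarithmic. This explains the almost exponential values of $\cc(r)$.

\subsection{The finite groups}

Let $p \ge 10^4$ be a prime with $p \equiv 1 \pmod{10}$. Let $A = \PSL_2(\F_p)$ act on the projective line $X = \F_p \cup \{\infty\}$, and set $m := |X| = p+1$. The group $A$ is generated by
\[
 u \colon z \mapsto z + 1 \qquad \text{and} \qquad v \colon z \mapsto -1/z.
\]
Let $E$ be the alternating group of degree~$5$. We need the following classical facts; see~\cite[Section~II.8]{Hup} for the first two. The third is a consequence of Selberg's $3/16$ theorem, see~\cite[Section~4.4]{Lub}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $A$ is $2$-transitive on $X$, and each of its proper subgroups has index at least~$m$.
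\item\label{F2} $A$ contains a copy of $E$. Any two subgroups of order $2$ in $A$ are conjugate, as are any two subgroups of order~$3$.
\item\label{F3} Let $\nu$ give mass $1/2$ to the identity, and mass $1/6$ to each of $u$, $u^{-1}$ and~$v$. There is an absolute constant $0 < \lambda < 1$ such that, in every unitary representation of $A$, averaging over $\nu$ has norm at most $\lambda$ on the orthogonal complement of the invariant vectors.
\end{enumerate}

Since $v$ has order $2$ and $uv$ has order $3$, by~\ref{F2} we may fix embeddings $\varphi_1,\varphi_2 \colon E \to A$ with $v \in \varphi_1(E)$ and $uv \in \varphi_2(E)$. We measure length in $A$ using the generating set $\varphi_1(E) \cup \varphi_2(E)$, so that $u$ and $v$ have length at most~$2$. The next lemma is the usual deduction of mixing from a spectral gap.

\begin{lemma}\label{lem:mixing}
Every element of $A$ has length $O(\log m)$. Moreover, if $2 \le M \le m$, then there is a random element $a \in A$, always of length $O(\log M)$, such that
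\[
 \Pr(a \in gH) \le 2/M
\]
for every $g \in A$ and every proper subgroup $H$ of~$A$.
\end{lemma}

\begin{proof}
Let $a$ be a product of $j$ independent samples from $\nu$, so that $a$ has length at most~$2j$. Applying~\ref{F3} to $\ell^2(A/H)$ gives
\[
 \Big| \Pr(a \in gH) - \frac{1}{[A:H]} \Big| \le \lambda^j
\]
for every subgroup $H$. For the first statement, take $H$ trivial and $j$ minimal with $\lambda^j < 1/|A|$. For the second, take $j$ minimal with $\lambda^j \le 1/M$, and use~\ref{F1}.
\end{proof}

\subsection{The groups $G_k$}

Call a sequence of primes $p_0,p_1,\dots$ \emph{admissible} if $p_k \ge 10^4$ and $p_k \equiv 1 \pmod{10}$ for every~$k$. Fix such a sequence, and let $A_k$, $X_k$, $m_k$, $\varphi_{k,1}$ and $\varphi_{k,2}$ be the objects defined above for the prime~$p_k$. We will define $G_k$ as a group of homeomorphisms of the compact space
\[
 \Omega_k := X_k \times X_{k+1} \times \cdots,
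\]
whose points we write as infinite words.

Let $A_k$ act on $\Omega_k$ by permuting the first letter. Given $x \in X_k$ and a homeomorphism $g$ of $\Omega_{k+1}$, let $\iota_x(g)$ be the map that sends $x\omega$ to $x\,g(\omega)$, and fixes the words that do not begin with~$x$. Thus
\begin{equation}\label{eq:conj}
 a \, \iota_x(g) \, a^{-1} = \iota_{a(x)}(g)
\end{equation}
for every $a \in A_k$. For $i \in \{1,2\}$ and $b \in E$, define $d_{k,i}(b) \colon \Omega_k \to \Omega_k$ as follows. If a word begins with $\infty^j i$ for some $j \ge 0$, then we apply $\varphi_{k+j+1,i}(b)$ to the next letter; all other words are fixed. Each $d_{k,i}$ is a homomorphism, and
\begin{equation}\label{eq:recursion}
 d_{k,i}(b) = \iota_\infty\big( d_{k+1,i}(b) \big) \cdot \iota_i\big( \varphi_{k+1,i}(b) \big).
\end{equation}
Now set
\[
 S_k := \varphi_{k,1}(E) \cup \varphi_{k,2}(E) \cup d_{k,1}(E) \cup d_{k,2}(E) \qquad \text{and} \qquad G_k := \langle S_k \rangle.
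\]
The set $S_k$ is symmetric, contains the identity, and has at most $s := 240$ elements. We write $|g|$ for the length of $g \in G_k$ with respect to~$S_k$. The group $G_k$ is perfect, since it is generated by perfect subgroups.

The following lemma is proved by a standard commutator calculation (compare~\cite{N86,Seg}). What matters for us is that the constants do not depend on the primes.

\begin{lemma}\label{lem:wreath}
We have $G_k = G_{k+1}^{X_k} \rtimes A_k$, where $(g_x)_{x \in X_k}$ is identified with $\prod_x \iota_x(g_x)$. Moreover:
\begin{enumerate}[label=$(\alph*)$]
\item $|\iota_x(g)| = O\big( \log m_k + |g| \big)$ for all $x \in X_k$ and $g \in G_{k+1}$;
\item $|\iota_1(\sigma_1) \cdots \iota_t(\sigma_t)| = O(t)$ for all $1 \le t < p_k$ and $\sigma_1,\dots,\sigma_t \in S_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:conj} and~\eqref{eq:recursion}, the element $d_{k,i}(b)$ is trivial outside the coordinates $\infty$ and $i$, while $u \, d_{k,i}(b') \, u^{-1}$ is trivial outside $\infty$ and $i+1$. Hence
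\[
 \big[ d_{k,i}(b), \, u \, d_{k,i}(b') \, u^{-1} \big] = \iota_\infty\big( d_{k+1,i}([b,b']) \big).
\]
As $E$ is a fixed finite perfect group, each $\iota_\infty(d_{k+1,i}(b))$ therefore lies in $G_k$ and has length $O(1)$. By~\eqref{eq:recursion}, the same is true of each $\iota_i(\varphi_{k+1,i}(b))$. Conjugating by $v$ and by $u^{-i}$ respectively, we find that $\iota_0(\sigma) \in G_k$ has length $O(1)$ for every $\sigma \in S_{k+1}$.

By~\eqref{eq:conj} and Lemma~\ref{lem:mixing}, it follows that $G_k$ contains $G_{k+1}^{X_k} \rtimes A_k$, and that $(a)$ holds. The opposite inclusion follows from~\eqref{eq:recursion}. For $(b)$, use the identity
\[
 \iota_1(\sigma_1) \cdots \iota_t(\sigma_t) = u \, \iota_0(\sigma_1) \, u \, \iota_0(\sigma_2) \cdots u \, \iota_0(\sigma_t) \, u^{-t}. \qedhere
\]
\end{proof}

Our examples are the groups $G := G_0$, with generating set~$S_0$. Each generator induces a permutation of the prefixes of length $\ell$, of which there are
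\[
 V_\ell := m_0 m_1 \cdots m_{\ell-1}
\]
(so $V_0 = 1$). By Lemma~\ref{lem:wreath} and induction, $G$ is transitive on these prefixes. In particular, every orbit of $G$ in $\Omega_0$ is infinite.

\section{A general theorem}\label{sec:general}

Given $n$ cosets of infinite index in $G_k$, consider the length of a shortest element outside their union; such an element exists by Neumann's lemma. Let $R_k(n)$ be the supremum of this length over all choices of the cosets, and set $R(n) := R_0(n)$. For the group $G$ we then have
\begin{equation}\label{eq:inverse}
 \cc(r) > n \qquad \text{if and only if} \qquad R(n) \le r.
\end{equation}
All of our lower bounds on $\cc(r)$ come from the following theorem.

\begin{theorem}\label{thm:general}
There is an absolute constant $C_0 \ge 1$ such that, for every admissible sequence and every $n \ge 1$,
\begin{equation}\label{eq:general}
 R(n) \le \log(2n) \sum_{\ell \ge 0 \,:\, V_\ell \le (2s)^\ell n} C_0^{\ell+1} \min\Big\{ V_\ell, \, \frac{n}{V_\ell} \Big\}.
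\end{equation}
\end{theorem}

The sum is finite, because $m_k > 10^4 > 2s$. We will obtain the theorem by iterating the following bound, which passes from one level to the next.

\begin{theorem}\label{thm:step}
There is an absolute constant $C \ge 1$ with the following property. For all $k \ge 0$ and $n \ge 1$, there exist $0 \le j \le m_k$ and positive integers $n_1,\dots,n_j$, with $n_1 + \dots + n_j \le 2sn/m_k$, such that
\begin{equation}\label{eq:step}
 R_k(n) \le C(j+1)\log(2n) + C \sum_{i=1}^j R_{k+1}(n_i).
\end{equation}
\end{theorem}

Until Theorem~\ref{thm:step} has been proved, we fix $k$, write $K := G_{k+1}$, and drop the subscript from $p_k$, $m_k$, $X_k$ and~$A_k$. Each element of $G_k$ can be written uniquely as $aw$, with $a \in A$ and $w \in K^X$. We order $X$ by $0 < 1 < \dots < p-1 < \infty$.

\subsection{Subgroups of infinite index}

Given a subgroup $H$ of $G_k$ and a point $x \in X$, define a subgroup of $K$ by
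\[
 H(x) := \big\{ w_x \,:\, w \in H \cap K^X \text{ and } w_y = 1 \text{ for all } y < x \big\}.
\]
We say that $H$ is \emph{full} if the projection $G_k \to A$ maps $H$ onto~$A$. The next lemma contains everything that we need to know about~$H$.

\begin{lemma}\label{lem:subgroups}
Let $H$ have infinite index in $G_k$.
\begin{enumerate}[label=$(\alph*)$]
\item There exists $x \in X$ such that $H(x)$ has infinite index in~$K$.
\item If $H$ is full, then $H(\infty)$ has infinite index in $K$, and $H(x) \ne K$ for every $x \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $N := H \cap K^X$. Since $K^X$ has finite index in $G_k$, the index of $N$ in $K^X$ is infinite. Let $K^{\ge x}$ and $K^{>x}$ be the subgroups of $K^X$ supported on the indicated coordinates. Projecting $K^{\ge x}$ onto the coordinate $x$ shows that
\[
 \big[ K^{\ge x} : N \cap K^{\ge x} \big] \le \big[ K : H(x) \big] \cdot \big[ K^{>x} : N \cap K^{>x} \big].
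\]
Thus $[K^X : N] \le \prod_{x} [K : H(x)]$, which proves $(a)$.

Suppose now that $H$ is full. Every element $h = aw \in H$ normalizes $N$, and by~\eqref{eq:conj} it acts on $z \in K^X$ by
\begin{equation}\label{eq:action}
 (h z h^{-1})_{a(x)} = w_x z_x w_x^{-1}.
\end{equation}
For $x \in X$ and $Z \subseteq X \setminus \{x\}$, consider the subgroup
\[
 N(x,Z) := \big\{ z_x \,:\, z \in N \text{ and } z_y = 1 \text{ for all } y \in Z \big\}
\]
of~$K$. By~\eqref{eq:action}, it is conjugate in $K$ to $N(a(x),a(Z))$ for every $a \in A$.

In particular, the subgroups $N(x,X \setminus \{x\})$ are all conjugate to $H(\infty)$. Their direct product is contained in $N$, so $H(\infty)$ has infinite index in~$K$.

By $2$-transitivity, the subgroups $N(x,\{y\})$ with $x \ne y$ are also all conjugate. Suppose that they are equal to $K$. Since $K$ is perfect and
\[
 \big[ N(x,Z), N(x,Z') \big] \subseteq N(x, Z \cup Z'),
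\]
it follows by induction on $|Z|$ that $N(x,Z) = K$ for every non-empty~$Z$. This gives $H(\infty) = K$, a contradiction. Hence $H(x) \subseteq N(x,\{0\}) \ne K$ for every $x \ne 0$.
\end{proof}

\subsection{The sieve}

A coset of a subgroup that is not full will usually be escaped when we choose $a$. A coset of a full subgroup can never be escaped in this way, but Lemma~\ref{lem:subgroups} gives us a new chance at every coordinate other than~$0$.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $Y_1,\dots,Y_n$ be cosets of subgroups $H_1,\dots,H_n$ of infinite index in~$G_k$. By Lemma~\ref{lem:subgroups}, we may choose for each $i$ a \emph{deadline} $x_i \in X$ such that $H_i(x_i)$ has infinite index in $K$, taking $x_i = \infty$ whenever $H_i$ is full. Set
\[
 M := \min\{ m, 4n \} \qquad \text{and} \qquad t := \lceil s \log M \rceil,
\]
and note that $t < p$, since $p \ge 10^4$.

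We will construct a random element $aw \in G_k$. First choose $a$ as in Lemma~\ref{lem:mixing}. We then choose the coordinates of $w$ in increasing order, so suppose that $w_y$ has been chosen for all $y < x$. Define the \emph{trace} of $Y_i$ at $x$ to be
\[
 T_i(x) := \big\{ z_x \,:\, z \in K^X, \ az \in Y_i \text{ and } z_y = w_y \text{ for all } y < x \big\},
\]
and say that $Y_i$ is \emph{alive} at $x$ if this set is non-empty. The set $\{ z \in K^X : az \in Y_i \}$ is either empty or a coset of $H_i \cap K^X$, so a non-empty trace $T_i(x)$ is a coset of $H_i(x)$. If we choose $w_x \notin T_i(x)$, then $Y_i$ is not alive at any later coordinate, and $aw \notin Y_i$.

Let $I_x$ be the set of those $i$ such that $x_i = x$ and $Y_i$ is alive at~$x$. Let $g_x$ be a shortest element of $K$ (with ties broken by a fixed rule) such that
\begin{equation}\label{eq:avoid}
 g_x \sigma \notin T_i(x) \qquad \text{for all } i \in I_x \text{ and } \sigma \in S_{k+1}.
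\end{equation}
This asks us to avoid at most $s|I_x|$ cosets of infinite index, namely the sets $T_i(x)\sigma^{-1}$. Thus $g_x = 1$ if $I_x$ is empty, and $|g_x| \le R_{k+1}(s|I_x|)$ otherwise. Finally, set
\[
 w_x := g_x \sigma_x,
\]
where $\sigma_x$ is chosen uniformly from $S_{k+1}$, independently of all earlier choices, if $1 \le x \le t$, and $\sigma_x := 1$ otherwise.

By~\eqref{eq:avoid}, we have $w_{x_i} \notin T_i(x_i)$ for every~$i$. Hence, whatever the random choices, the element $aw$ lies in none of the cosets. To bound its length we need to control the sets~$I_x$.

\begin{claim}\label{claim:alive}
Each coset $Y_i$ is alive at its deadline with probability at most $2/M$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:alive}]
If $H_i$ is not full, then the image of $Y_i$ in $A$ is a coset of a proper subgroup. For $Y_i$ to be alive at any coordinate, this image must contain $a$, so the bound follows from Lemma~\ref{lem:mixing}.

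Suppose that $H_i$ is full, let $1 \le x \le t$, and condition on all choices made before~$\sigma_x$. We claim that $g_x \sigma \notin T_i(x)$ for some $\sigma \in S_{k+1}$. If $g_x \notin T_i(x)$, then we may take $\sigma = 1$. Otherwise $T_i(x) = g_x H_i(x)$, and we may take any $\sigma \in S_{k+1} \setminus H_i(x)$; there is one, since $H_i(x) \ne K$ by Lemma~\ref{lem:subgroups}. So the conditional probability that $w_x \in T_i(x)$ is at most $1 - 1/s$. It follows that $Y_i$ is alive at $x_i = \infty$ with probability at most $(1 - 1/s)^t \le 1/M$.
\end{proof}

By Claim~\ref{claim:alive}, we may fix an outcome in which $\sum_x |I_x| \le 2n/M$. Let $J$ be the set of $x \in X$ with $I_x \ne \emptyset$. Since
\[
 aw = a \cdot \prod_{x \in J} \iota_x(g_x) \cdot \prod_{x=1}^t \iota_x(\sigma_x),
\]
Lemmas~\ref{lem:mixing} and~\ref{lem:wreath} give
\[
 |aw| = O\bigg( \log M + \sum_{x \in J} \Big( \log m + R_{k+1}\big( s|I_x| \big) \Big) \bigg).
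\]
If $M = 4n$, then $\sum_x |I_x| \le 1/2$, so $J$ is empty. Otherwise $m = M < 4n$, so $\log m \le 2\log(2n)$ and $\sum_{x \in J} s|I_x| \le 2sn/m$. In both cases $|aw|$ is at most the right-hand side of~\eqref{eq:step}, where $n_1,\dots,n_j$ are the numbers $s|I_x|$ with $x \in J$.

Only finitely many tuples $(n_1,\dots,n_j)$ are permitted by the theorem. One that maximizes the right-hand side of~\eqref{eq:step} therefore works for every choice of $Y_1,\dots,Y_n$.
\end{proof}

It remains to iterate.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Theorem~\ref{thm:step} to $R_0(n)$, then to each of the resulting terms $R_1(n_i)$, and so on. Let $c_\ell$ be the number of terms of the form $R_\ell(\cdot)$ that arise. Each produces at most $m_\ell$ terms at the next level, so $c_\ell \le V_\ell$. Their arguments are positive integers whose sum is at most $(2s)^\ell n / V_\ell \le n$. Hence
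\[
 c_\ell \le (2s)^\ell \min\big\{ V_\ell, \, n/V_\ell \big\},
\]
and $c_\ell = 0$ unless $V_\ell \le (2s)^\ell n$. In particular the process terminates, and we obtain
\[
 R(n) \le \log(2n) \sum_{\ell \ge 0} C^{\ell+1} (c_\ell + c_{\ell+1}) \le 2\log(2n) \sum_{\ell \ge 0} C^{\ell+1} c_\ell.
\]
This proves~\eqref{eq:general} with $C_0 = 4sC$.
\end{proof}

\section{Amenability}\label{sec:amenable}

In this section we check that the primes may be chosen freely without losing amenability.

\begin{theorem}\label{thm:amenable}
The group $G$ is amenable for every admissible sequence.
\end{theorem}

We will use the following criterion, from~\cite[Section~3]{JNS}. Recall that the \emph{germ} of a homeomorphism at a point $\omega$ is its class under the relation of agreeing near~$\omega$.

\begin{theorem}[Juschenko, Nekrashevych and de la Salle]\label{thm:JNS}
Let $\Gamma$ be a finitely generated group of homeomorphisms of a topological space $\Omega$, and let $\cH$ be a groupoid of germs of homeomorphisms of~$\Omega$. Call $\omega \in \Omega$ singular if some element of $\Gamma$ has a germ at $\omega$ that is not in~$\cH$. Suppose that:
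\begin{enumerate}[label=$(\roman*)$]
\item the group of homeomorphisms of $\Omega$ all of whose germs lie in $\cH$ is amenable;
\item each generator of $\Gamma$ has its germ in $\cH$ at all but finitely many points;
\item the Schreier graph of the orbit of each singular point is recurrent;
\item for each $\omega \in \Omega$, the germs at $\omega$ of the elements of $\Gamma$ that fix $\omega$ form an amenable group.
\end{enumerate}
Then $\Gamma$ is amenable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
Let $\cH$ consist of the germs of the maps $\alpha\omega \mapsto \alpha'\omega$, where $\alpha$ and $\alpha'$ are prefixes of the same length. A germ in $\cH$ is determined by its source and its target. By compactness, a homeomorphism of $\Omega_0$ whose germs all lie in $\cH$ permutes the prefixes of some fixed length, and leaves the remaining letters unchanged. These homeomorphisms form a locally finite group, so $(i)$ holds.

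Set $\xi := \infty\infty\cdots$. All germs of generators lie in $\cH$, apart from germs at $\xi$ of elements of
\[
 D := \big\langle d_{0,1}(E), \, d_{0,2}(E) \big\rangle.
\]
This proves $(ii)$, and shows that every singular point lies in the orbit of~$\xi$. The group $D$ fixes $\xi$, and it is finite, because $d_{0,1}(E)$ and $d_{0,2}(E)$ move disjoint sets of points and so commute.

To prove $(iv)$, write the germ at $\omega$ of an element that fixes $\omega$ as a product of germs of generators. Between two consecutive factors that are not in $\cH$ there is a germ in $\cH$ from $\xi$ to $\xi$, which must be trivial. So the product is either trivial or of the form $h^{-1} d h$, where $d$ is the germ at $\xi$ of an element of $D$, and $h$ is the unique germ in $\cH$ from $\omega$ to~$\xi$. The group in $(iv)$ is therefore finite.

Finally, for $\ell \ge 1$, let $F_\ell$ be the set of words in the orbit of $\xi$ in which every letter after the first $\ell$ is~$\infty$. These sets are finite and increasing. They exhaust the orbit, since a generator changes at most one letter of any word. A generator can move a point of $F_\ell$ out of $F_\ell$ only if that point is $\infty^{\ell-1} i \, \infty\infty\cdots$ with $i \in \{1,2\}$, and the image then lies in~$F_{\ell+1}$. Thus the edge boundaries of the sets $F_\ell$ are pairwise disjoint and of bounded size, and each separates $\xi$ from infinity. By the Nash-Williams criterion (see~\cite[Section~2.5]{LP}), the Schreier graph is recurrent. This proves $(iii)$.
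\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first simplify Theorem~\ref{thm:general} in the case in which the primes tend to infinity. Define
\[
 W(n) := \max_{\ell \ge 0} \, \min\big\{ V_\ell, \, n/V_\ell \big\},
\]
and observe that $W(n) \le \sqrt{n}$.

\begin{lemma}\label{lem:W}
If $p_k \to \infty$, then $R(n) \le n^{o(1)} W(n)$ and $\cc(r) \ge r^{2-o(1)}$.
\end{lemma}

\begin{proof}
For each fixed $Q > 1$ we have $V_\ell \ge (2sQ)^\ell$ for all large~$\ell$. Hence the largest $\ell$ that appears in~\eqref{eq:general} is $o(\log n)$, and the first bound follows. For the second, set $n := \cc(r)$. By~\eqref{eq:inverse} we have $r < R(n)$, so $n \to \infty$ as $r \to \infty$, and $r \le n^{1/2 + o(1)}$.
\end{proof}

To make $\cc(r)$ almost exponential at a given radius, we will choose the next prime so large that it cuts off the sum in~\eqref{eq:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
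Let $k \ge 0$, and suppose that $p_0,\dots,p_{k-1}$ have been chosen. They determine the number
\[
 L_k := \sum_{\ell=0}^k C_0^{\ell+1} V_\ell.
\]
Since $\log f(r) = o(r)$, there exists $r_k > k$ with $L_k \log\big( 2f(r_k) \big) \le r_k$. By Dirichlet's theorem, we may choose a prime $p_k \equiv 1 \pmod{10}$ with
\[
 p_k \ge 10^4 \cdot (2s)^{k+1} f(r_k).
\]
This defines an admissible sequence with $p_k \to \infty$. The corresponding group $G$ is amenable by Theorem~\ref{thm:amenable}, and satisfies $\cc(r) \ge r^{2-o(1)}$ by Lemma~\ref{lem:W}.

Now fix $k$, and set $n := f(r_k)$. The ratio $V_\ell / (2s)^\ell$ increases with $\ell$, and exceeds $n$ when $\ell = k+1$. So only terms with $\ell \le k$ appear in~\eqref{eq:general}, and therefore
\[
 R(n) \le L_k \log(2n) \le r_k.
\]
By~\eqref{eq:inverse}, this says that $\cc(r_k) > f(r_k)$. Since $r_k \to \infty$, the theorem follows.
\end{proof}

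\section{Constructions}\label{sec:covers}

We finish by constructing two kinds of cover. The first shows that Theorem~\ref{thm:general} is close to sharp, and will complete the proof of Theorem~\ref{thm:exponents}.

\begin{theorem}\label{thm:cover}
For every admissible sequence, if $\ell \ge 1$ and $2r + 1 \le V_\ell$, then the group $G$ satisfies
\[
 \cc(r) \le (2r+1) V_\ell.
\]
\end{theorem}

The second shows that, for groups with a recurrent action, the superpolynomial lower bounds of Theorem~\ref{thm:main} cannot hold at all large radii.

\begin{theorem}\label{thm:recurrent}
If a finitely generated group has an infinite, connected, recurrent Schreier graph, then $\liminf_{r \to \infty} \log \cc(r) / \log r \le 4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Say that a prefix $\alpha$ of length $\ell$ is \emph{active} for $g \in G$ if $g(\alpha\omega) \ne g(\alpha)\omega$ for some $\omega \in \Omega_\ell$. No prefix is active for an element of $A_0$, and only $\infty^\ell$ and $\infty^{\ell-1} i$ can be active for $d_{0,i}(b)$. If $\alpha$ is active for $gh$, then either $\alpha$ is active for $h$, or $h(\alpha)$ is active for~$g$. Hence each element of $B(r)$ has at most $2r$ active prefixes.

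Fix $\omega \in \Omega_\ell$ and a set $P$ of $2r+1$ prefixes of length~$\ell$. For every $g \in B(r)$, some $\alpha \in P$ is not active. So $B(r)$ is covered by the $(2r+1)V_\ell$ sets
\[
 \big\{ g \in G \,:\, g(\alpha\omega) = \alpha'\omega \big\},
\]
where $\alpha \in P$, and $\alpha'$ is any prefix of length~$\ell$. Each of these that is non-empty is a coset of the stabilizer of $\alpha\omega$, which has infinite index because every orbit is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Define $p_k$, inductively, to be the least prime congruent to $1$ modulo $10$ that exceeds $(10^4 + k) V_k^{\beta-2}$; if $\beta = \infty$, replace the exponent $\beta - 2$ by~$k$. The group $G$ is amenable by Theorem~\ref{thm:amenable}. We have $p_k \to \infty$ and $\log V_k \ge k$, so the prime number theorem for arithmetic progressions gives
\begin{equation}\label{eq:ratio}
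 \frac{\log V_{\ell+1}}{\log V_\ell} \to \beta - 1 \qquad \text{as } \ell \to \infty.
\end{equation}

The lower limit in the theorem is at least $2$ by Lemma~\ref{lem:W}. It is at most $2$ because, by Theorem~\ref{thm:cover}, we have $\cc(r) \le V_\ell^2$ when $r = \lfloor (V_\ell - 1)/2 \rfloor$.

To bound the upper limit from above, we may assume that $\beta < \infty$. Given $r \ge 1$, choose $\ell$ with $V_\ell < 2r+1 \le V_{\ell+1}$. By Theorem~\ref{thm:cover} and~\eqref{eq:ratio},
\[
 \cc(r) \le (2r+1) V_{\ell+1} \le r^{\beta + o(1)}.
\]
In the other direction, set $n := V_\ell V_{\ell+1}$ and $r := R(n)$. Then $\cc(r) > n$ by~\eqref{eq:inverse}, and so $r \to \infty$ as $\ell \to \infty$. Moreover $W(n) = V_\ell$, so Lemma~\ref{lem:W} and~\eqref{eq:ratio} give $r \le n^{1/\beta + o(1)}$, where $1/\infty = 0$. The upper limit is therefore at least~$\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
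For a finite set $F$ of vertices of the Schreier graph, let $\partial F$ be the set of pairs $(y,\sigma)$ such that $y \in F$, $\sigma$ is a generator, and $\sigma y \notin F$. Fix $1/2 < \gamma < 1$. A connected graph of bounded degree is transient if there exists $c > 0$ such that $|\partial F| \ge c|F|^\gamma$ for every finite $F$; see~\cite{Tho}. Our graph therefore contains arbitrarily large finite sets $F$ with $|\partial F| < |F|^\gamma$.

Take such a set, and put $r := \lfloor |F|^{1-\gamma} \rfloor$. An element of $B(r)$ moves at most $r|\partial F| < |F|$ points of $F$ out of~$F$. Hence $B(r)$ is covered by the sets $\{ g : gy = y' \}$ with $y,y' \in F$, each of which is a coset of infinite index. Thus $\cc(r) \le |F|^2$, and the lower limit is at most $2/(1-\gamma)$. Letting $\gamma \to 1/2$ completes the proof.
\end{proof}

\end{document}
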